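# Canonical fermions and the massless Thirring model: bounds on the energy-momentum tensor anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider two-dimensional relativistic theories that contain a Fermi field with canonical anticommutators. The violation of the conservation law $\partial_-T_{++}=0$ is bounded from below and from above in terms of the fermion propagator. The bounds are nonperturbative, use no field equation, and have explicit constants. A family of free fields attains them up to these constants. For the full energy-momentum tensor, the lower bounds give a quantitative form of the $c$-theorem. For the Thirring model, they limit how small the anomaly can be once the anticommutator is made canonical.

Classification codes: PACS 11.10.Kk, 11.10.Cd, 11.10.Hi

## 1. Introduction

The massless Thirring model has been solved many times since 1958 [1,2], and rigorous constructions are available [3]. Its solution violates the canonical anticommutation relations. The cost of restoring them has not been determined.

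Kryukov [4] proposed that the cost is an anomaly. He quantized the model on the lines $x^-=\text{const}$ by Dirac's method, and a formal operator calculation gave $\partial_-T_{++}\ne0$ at order $g^2$. We prove a nonperturbative version of this trade-off for every local relativistic theory with a canonical fermion. We also show that the anomaly requires a mass scale, which is absent from the formula of [4].

Let $\rho$ be the Källén–Lehmann measure of the fermion. It has total mass one. Put

$$
Z(Q^2)=\int\frac{Q^2}{Q^2+\mu^2}\,\rho(d\mu^2),\qquad Z_0=\rho(\{0\}),\qquad w(Q^2)=\frac{dZ}{d\ln Q^2}. \tag{1.1}
$$

Thus $Z$ is the Euclidean propagator divided by the free massless one, and $w/Z$ is a running anomalous dimension. We measure the anomaly by the weight $\varepsilon$ of nonzero masses in the spectral measure of $T_{++}$, defined in (3.6). It vanishes exactly when $\partial_-T_{++}$ annihilates the vacuum.

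Our main result is that, for every $Q>0$,

$$
w(Q^2)^2\ \le\ 160\,\varepsilon\,\min\{1-Z(Q^2),\ Z(Q^2)-Z_0\}. \tag{1.2}
$$

There is also an integral bound. Define the local average

$$
W(l)=\int_0^\infty n(q)\,w(qe^l)\,dq,\qquad n(q)=e^{-q/4}\Big(\frac{1-e^{-q}}{q}\Big)^2 .
$$

Then

$$
\int_{-\infty}^{\infty}\frac{W'(l)^2}{W(l)}\,dl\ \le\ 610\,\varepsilon, \tag{1.3}
$$

where the left side is read as zero if $W\equiv0$. In words, the anomaly dominates the Fisher information of the smoothed distribution of $\ln\mu^2$. For the canonical tensor, which is the one studied in [4], we prove the opposite estimate

$$
\varepsilon\ \le\ 65\,(1-Z_0). \tag{1.4}
$$

The lower bounds apply as well to the full energy-momentum tensor, for which $\varepsilon=c_{UV}-c_{IR}$. Zamolodchikov's theorem [5] and its spectral form [6] give the sign of this difference. Hartman and Mathys [7] found further inequalities, all among correlators of the tensor itself. The sum rule of Delfino, Simonetti and Cardy [8] is the closest relative of our method. It expresses the change of a scaling dimension through a mixed correlator with the trace of the tensor. Powers' theorem [9] shows that irreducible canonical Fermi fields are free, but it needs a regularity condition and at least two space dimensions. We know of no earlier bound on the anomaly in terms of the fermion propagator alone.

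In Sec. 2 we recall the difficulty with the anticommutator. In Sec. 3 we state the assumptions and construct the canonical tensor. In Sec. 4 we derive an exact sum rule. In Sec. 5 we prove (1.2)–(1.4) and test their sharpness. The consequences for the Thirring model and for the $c$-theorem are drawn in Sec. 6.

## 2. Problem with the canonical anticommutator

With the coupling normalized as in [4], the exact solution has

$$
\langle\psi_1^\dagger(z,\bar z)\psi_1(0,0)\rangle\ \propto\ z^{-1}(z\bar z)^{-\gamma},\qquad \gamma=\frac{g^2}{1-g^2}. \tag{2.1}
$$

Its spectral measure is a pure power,

$$
\rho([0,\mu^2])\ \propto\ \mu^{2\gamma}. \tag{2.2}
$$

The vacuum expectation value of the equal-time anticommutator is a delta function multiplied by the total mass of $\rho$. For $g\ne0$ this mass is infinite, so no finite rescaling makes the field canonical. Accordingly, the normalization of the field in the canonical treatment [10] contains an ultraviolet cutoff.

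A canonical field can therefore follow (2.2) only up to some finite mass. We want to know what this does to $T_{++}$. The obstacle is that the two-point function of $T_{++}$ is a four-point function of the fermion, and the propagator does not determine it.

Two facts remove the obstacle. First, canonical anticommutators make the smeared fields bounded operators. Second, $T_{++}$ generates dilations of $x^+$ at fixed $x^-$, while a Lorentz boost rescales both coordinates. Comparing the two transformations measures how the propagator depends on $x^-$.

## 3. Hamiltonian formalism

Let $x^\pm=(x^0\pm x^1)/\sqrt2$. We write $x=x^+$ and $t=x^-$, and call a line $t=\text{const}$ a front. Two points are spacelike separated when $\Delta x\,\Delta t<0$. We set $\hbar=1$ and $\hat f(p)=\int f(x)e^{ipx}dx$. Scalar products are antilinear in the first argument.

We make three assumptions about the field $\psi=\psi_1$.

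**(A1)** A Hilbert space carries unitary translations $e^{i(xP+tH)}$ with $P,H\ge0$, and unitary boosts $V_\lambda$ with $V_\lambda PV_\lambda^{-1}=\lambda P$ and $V_\lambda HV_\lambda^{-1}=H/\lambda$. There is an invariant unit vector $\Omega$.

**(A2)** There are operators $\psi(f)$ and $\psi^\dagger(f)=\psi(\bar f)^\dagger$, linear in $f\in L^2(\mathbb R)$, such that

$$
\{\psi(f),\psi(f')\}=0,\qquad \{\psi^\dagger(f),\psi(f')\}=\int ff'\,dx, \tag{3.1}
$$

$$
e^{iaP}\psi(f)e^{-iaP}=\psi(f(\cdot-a)),\qquad V_\lambda\psi(f)V_\lambda^{-1}=\psi(f_\lambda). \tag{3.2}
$$

Here $f_\lambda(x)=\lambda^{-1/2}f(x/\lambda)$. We put $\psi(f,t)=e^{itH}\psi(f)e^{-itH}$.

**(A3)** If $t<t'$ and the support of $f$ lies to the right of that of $f'$, then $\psi(f,t)$ anticommutes with $\psi(f',t')$ and with $\psi^\dagger(f',t')$.

No particular Hamiltonian is chosen, and other fields may be present. From (3.1) we have $\|\psi(f)\|\le\|f\|$.

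These assumptions also cover a Wightman field of spin $1/2$ that is canonical at equal $x^0$. By boost covariance, the operators $\psi_\beta(f)=\int f(x)\psi_1(x,-\beta x)\,dx$ then obey (3.1) for all $\beta>0$, and the Källén–Lehmann measure is finite. In the spectral representation, $\psi_\beta(f)\Omega$ has wave function $\hat f(p-\beta\mu^2/2p)$. It converges in norm as $\beta\to0$, and the same is true for $\psi_\beta^\dagger(f)\Omega$. For $f$ of compact support, the operators are uniformly bounded and are localized in a fixed bounded region. The Reeh–Schlieder theorem [11] therefore gives strong convergence of them and of their adjoints. The limits obey (A2) and (A3).

Since $P\ge0$, both $\psi(f)$ and $\psi^\dagger(f)$ annihilate $\Omega$ when $\hat f$ vanishes for $p>0$. So $\Omega$ is a Fock vacuum for the fields on one front, as is familiar in light-front theory [12].

Translations along the front and boosts act irreducibly on the one-particle space. The mass operator $2PH$ commutes with both, so any bounded function of it compresses to a number on that space. This defines a probability measure $\rho$ on $[0,\infty)$, with

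$$
\langle\psi(f)\Omega,F(P,H)\psi(f')\Omega\rangle=\int\rho(d\mu^2)\int_0^\infty\frac{dp}{2\pi}\,\overline{\hat f(p)}\,\hat f'(p)\,F\Big(p,\frac{\mu^2}{2p}\Big). \tag{3.3}
$$

The same formula holds for $\psi^\dagger$, with a measure $\tilde\rho$. We show in Sec. 4 that $\tilde\rho=\rho$.

We now turn to $T=T_{++}$. For real $h\in C_0^\infty(\mathbb R)$, let $T(h)=\int h(x)T(x,0)\,dx$ and $\theta(h)=T(h)\Omega$. For a vector $\eta$ and a bounded operator $X$, write

$$
\langle\eta;X\rangle=i\langle\eta,X\Omega\rangle-i\langle X^\dagger\Omega,\eta\rangle .
$$

Thus $\langle e^{itH}\theta(h);X\rangle$ is the vacuum expectation value of $i[T(h,t),X]$. We use only two properties of $T$.

**(T1)** There is a finite positive measure $\tau$ on $[0,\infty)$ such that

$$
\langle\theta(h),F(P,H)\theta(h')\rangle=\frac1{48\pi^2}\int\tau(d\mu^2)\int_0^\infty dp\,p^3\,\overline{\hat h(p)}\,\hat h'(p)\,F\Big(p,\frac{\mu^2}{2p}\Big). \tag{3.4}
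$$

**(T2)** $T(h,t)$ commutes with the fermion at spacelike separation. On its own front it acts by

$$
i[T(h,t),\psi(f,t)]=\psi(\ell_hf,t),\qquad \ell_hf=-h\,\partial f-\tfrac12(\partial h)f, \tag{3.5}
$$

and in the same way on $\psi^\dagger$. We need this only in weak form. Let $X=\psi^\dagger(f,t_1)\psi(f',t_2)$ with $f,f'\in C_0^\infty$. Suppose that each factor is on the front $t$ or is spacelike to $T(h,t)$. Then $\langle e^{itH}\theta(h);X\rangle$ is given by the Leibniz rule.

Let $E_0$ be the projection on the kernel of $H$. The anomaly is

$$
\varepsilon=\tau((0,\infty)), \tag{3.6}
$$

so that

$$
\|(1-E_0)\theta(h)\|^2=\varepsilon\|h\|_*^2,\qquad \|h\|_*^2=\frac1{48\pi^2}\int_0^\infty p^3|\hat h(p)|^2dp. \tag{3.7}
$$

Equivalently, the long-time average of $\|T(h,t)\Omega-T(h)\Omega\|^2$ is $2\varepsilon\|h\|_*^2$.

The canonical tensor is

$$
T=\tfrac i2:\!\psi\,\partial\psi^\dagger+\psi^\dagger\partial\psi\!:\,. \tag{3.8}
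$$

It has both properties automatically. To see this, take an even mollifier $j_\delta(x)=\delta^{-1}j(x/\delta)$ of compact support, and set

$$
T_\delta(h)=\frac i2\iint\big(h(x)+h(y)\big)\,(\partial j_\delta)(x-y):\!\psi(x)\psi^\dagger(y)\!:dx\,dy .
$$

The kernel is smooth and has compact support, so it is of trace class and $T_\delta(h)$ is bounded. This operator is even in the fields and is localized within $O(\delta)$ of the support of $h$. By (3.1), its commutator with $\psi(f)$ converges in norm to (3.5).

The vector $T_\delta(h)\Omega$ contains one particle and one antiparticle. By dominated convergence, its wave function converges in norm to

$$
\tfrac12(p_1-p_2)\,\hat h(p_1+p_2), \tag{3.9}
$$

with the measure $dp_1dp_2/4\pi^2$ on $p_1,p_2>0$. This defines $\theta(h)$ and proves (T2).

The norm of (3.9) is $\|h\|_*$. Translations along the front and boosts act irreducibly on the closed complex span of these vectors. The argument used for (3.3) then gives (T1), with $\tau$ a probability measure.

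## 4. Sum rule

Let $k_R$ be the indicator function of $[\frac18,\frac98]$, and let $k_L(x)=k_R(-x)$. For $t\ge0$ consider

$$
X_t=\psi^\dagger(k_R,-t)\,\psi(k_L),\qquad S(t)=\langle\Omega,X_t\Omega\rangle. \tag{4.1}
$$

The two factors of $X_t$ anticommute. From (3.3),

$$
S(t)=\int\rho(d\mu^2)\int_0^\infty\frac{dp}{2\pi}\,\hat k_R(-p)^2e^{i\mu^2t/2p}
=-\frac i{2\pi}\int_0^\infty dq\,n(q)\int\rho(d\mu^2)\,e^{-\mu^2t/2q}. \tag{4.2}
$$

We rotated the contour to $p=-iq$ and used $\hat k_R(iq)^2=n(q)$. The rotation is allowed because the integrand is bounded and is $O(|p|^{-2})$ in the fourth quadrant.

The opposite order of the factors gives the last expression in (4.2), with the opposite sign and with $\tilde\rho$ in place of $\rho$. The sum of the two orders is zero. Moving $k_L$ a distance $r$ to the left inserts a factor $e^{-qr}$ in both. Uniqueness of the Laplace transform, in $r$ and then in $t$, gives $\tilde\rho=\rho$.

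It also follows from (4.2) that $tS'(t)$ is bounded, and that it tends to zero as $t\to0$ and as $t\to\infty$.

Next we choose test functions for $T$. Let $h_R$ vanish outside $[-\frac18,\frac{37}8]$ and have a continuous, piecewise linear derivative with the following values at its nodes:

$$
\begin{array}{c|ccccc}
8x&-1&1&9&19&37\\\hline
\partial h_R&0&1&1&-1&0
\end{array}
$$

This derivative has integral zero, as required. Put $h_L(x)=-h_R(-x)$. Then

$$
h_R+h_L=x\ \text{ on }[-\tfrac98,\tfrac98],\qquad h_R=0\ \text{ for }x\le-\tfrac18,\qquad h_L=0\ \text{ for }x\ge\tfrac18. \tag{4.3}
$$

Direct integration gives $\|\partial h_R\|^2=9/4$ and $\|\partial^2h_R\|^2=344/45$. By the Schwarz inequality and Plancherel's theorem,

$$
\|h_L\|_*^2=\|h_R\|_*^2\le\frac{\|\partial h_R\|\,\|\partial^2h_R\|}{48\pi}=\frac{\sqrt{86/5}}{48\pi}<\frac1{36}. \tag{4.4}
$$

While deriving (4.7) below, we replace $k_R$ by a smooth real function supported inside $(\frac18,\frac98)$. We also convolve $h_R$ with a narrow even mollifier, and treat $k_L$ and $h_L$ by reflection. The relations (4.3) then hold where we need them, and all spacelike separations are strict. Both sides of (4.7) are continuous when the smoothing is removed, first for $h_R$ and then for $k_R$.

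By (3.2), replacing $k_R$ and $k_L$ by $(k_R)_\lambda$ and $(k_L)_\lambda$ changes $S(t)$ into $S(\lambda t)$. The derivative of $f_\lambda$ at $\lambda=1$ is $\ell_hf$ with $h(x)=x$. Now $T(h_R,-t)$ performs this dilation on the first factor of $X_t$ and commutes with the second. The operator $T(h_L,0)$ does the reverse. Hence, for $t>0$,

$$
tS'(t)=\big\langle e^{-itH}\theta(h_R)+\theta(h_L);X_t\big\rangle. \tag{4.5}
$$

The essential step is to show that the massless parts of the two vectors do not contribute:

$$
\big\langle E_0\theta(h_R+h_L);X_t\big\rangle=0. \tag{4.6}
$$

We use averages along light rays, as in Buchholz's collision theory for waves [13]. Take a real $\chi\in C_0^\infty$ equal to one on $[-2,2]$, and put $h_N(x)=x\chi(x/N)$ for $N\ge1$. Then

$$
h_N-h_R-h_L=f_++f_-,
$$

where $f_+$ is supported to the right of both $k_R$ and $k_L$, and $f_-$ to the left of both.

For $s>t$, the operators $T(f_+,-s)$ and $T(f_-,s)$ are spacelike to both factors of $X_t$. Therefore $\langle e^{\mp isH}\theta(f_\pm);X_t\rangle=0$. Averaging over $s$ and using the mean ergodic theorem gives $\langle E_0\theta(f_\pm);X_t\rangle=0$.

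The left side of (4.6) thus equals $\langle E_0\theta(h_N);X_t\rangle$ for every $N$. But $\hat h_N(p)=N^2\hat h_1(Np)$. By (3.4), the vectors $\theta(h_N)$ have constant norm, are orthogonal to the kernel of $P$, and have momentum concentrating at $p=0$. They tend weakly to zero, and (4.6) follows.

We may now replace $\theta(h_{R,L})$ in (4.5) by $\eta_{R,L}=(1-E_0)\theta(h_{R,L})$. In each term we anticommute the factors of $X_t$, if necessary, so that the field on the same front as $T$ acts on $\eta$. The result is the sum rule

$$
\begin{aligned}
tS'(t)={}&i\big\langle\psi(k_R)\eta_R,\ e^{itH}\psi(k_L)\Omega\big\rangle
+i\big\langle e^{itH}\psi^\dagger(k_L)\Omega,\ \psi^\dagger(k_R)\eta_R\big\rangle\\
&-i\big\langle\psi^\dagger(k_L)\eta_L,\ e^{-itH}\psi^\dagger(k_R)\Omega\big\rangle
-i\big\langle e^{-itH}\psi(k_R)\Omega,\ \psi(k_L)\eta_L\big\rangle .
\end{aligned} \tag{4.7}
$$

The four vectors containing $\eta$ do not depend on $t$. Since the fields are bounded, (3.7) and (4.4) show that each has norm at most $\sqrt\varepsilon/6$. The other four vectors all have the same spectral distribution for $H$. If $\xi$ is any of them, then

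$$
\|F(H)\xi\|^2=\|F\|_\rho^2:=\int\rho(d\mu^2)\int_0^\infty\frac{dp}{2\pi}\,|\hat k_R(p)|^2\,\Big|F\Big(\frac{\mu^2}{2p}\Big)\Big|^2. \tag{4.8}
$$

The left side of (4.7) vanishes as $t\to0$ and has zero long-time average. So (4.7) remains true when every $e^{\pm itH}$ is replaced by $e^{\pm itH}-1$, and also when every one is replaced by $e^{\pm itH}-E_0$.

Let $a$ be a real integrable function on $(0,\infty)$, so that $|\hat a(-H)|=|\hat a(H)|$. Integrating (4.7) against $a$ gives

$$
\Big|\int_0^\infty a(t)\,tS'(t)\,dt\Big|\le\frac23\sqrt\varepsilon\,\|F\|_\rho, \tag{4.9}
$$

where $F(H)$ may be any one of $\hat a(H)$, $\ \hat a(H)-\hat a(0)$ and $\hat a(H)1_{H>0}$.

## 5. Calculation of the bounds on the anomaly

We use the notation

$$
\sigma=\frac{Q^2}2,\qquad l=\ln Q^2,\qquad y=\frac{\mu^2}{Q^2},\qquad \varphi(y)=\frac y{(1+y)^2}.
$$

Then $w(Q^2)=\int\varphi(y)\,\rho(d\mu^2)$, and (4.2) gives

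$$
\int_0^\infty\sigma e^{-\sigma t}\,tS'(t)\,dt=\frac i{2\pi}W(l). \tag{5.1}
$$

We have $\varphi(y/q)\ge\min(q,q^{-1})\,\varphi(y)$. Also $\min(q,q^{-1})\ge qe^{-3q/4}$, because the maximum of $q^2e^{-3q/4}$ is $64/(9e^2)<1$. Therefore

$$
W(l)\ge w(Q^2)\int_0^\infty n(q)\,qe^{-3q/4}dq
=w(Q^2)\int_0^1\!\!\int_0^1\frac{dx\,dx'}{(1+x+x')^2}=w(Q^2)\ln\frac43. \tag{5.2}
$$

**The pointwise bound.** Take $a(t)=\sigma e^{-\sigma t}$ in (4.9). At $H=\mu^2/2p$ with $\mu>0$, the last two choices of $F$ give $|F|^2=y^2/(p^2+y^2)$ and $|F|^2=p^2/(p^2+y^2)$. Both choices vanish at $\mu=0$. Plancherel's theorem gives

$$
\int_0^\infty\frac{dp}{2\pi}\,\frac{|\hat k_R(p)|^2y^2}{p^2+y^2}=\frac12\Big(1-\frac{1-e^{-y}}y\Big),\qquad
\int_0^\infty\frac{dp}{2\pi}\,\frac{|\hat k_R(p)|^2p^2}{p^2+y^2}=\frac{1-e^{-y}}{2y}.
$$

Next,

$$
\frac1{1+y}\le\frac{1-e^{-y}}y\le\frac{3}{2(1+y)}.
$$

The first inequality is $e^y\ge1+y$. For the second, use $1-e^{-y}\le2y/(2+y)$ when $y\le2$, and $1-e^{-y}\le1$ when $y\ge2$.

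The two choices of $F$ thus have $\|F\|_\rho^2\le\frac12(1-Z)$ and $\|F\|_\rho^2\le\frac34(Z-Z_0)$, respectively. Combining (4.9), (5.1) and (5.2), we find

$$
w^2\le\Big(\frac{2\pi}{\ln(4/3)}\Big)^2\cdot\frac49\cdot\frac34\;\varepsilon\,\min\{1-Z,\ Z-Z_0\}. \tag{5.3}
$$

The numerical factor is less than $160$. This proves (1.2).

**The integral bound.** If $\rho=\delta_0$ there is nothing to prove. Otherwise $W$ is smooth and positive. Differentiating (5.1) in $l$ gives

$$
\int_0^\infty a_l(t)\,tS'(t)\,dt=\frac i{2\pi}W'(l),\qquad a_l(t)=\sigma(1-\sigma t)e^{-\sigma t}.
$$

Here $|\hat a_l(H)|=u/(1+u^2)$ with $u=H/\sigma$.

Let $v$ be a real continuous function of compact support, and take $a=\int v(l)\,a_l\,dl$. We apply the Schwarz inequality with the weight $m(u)=u^{3/2}/(1+u^3)$. It gives

$$
|\hat a(H)|^2\le\frac{3\sqrt2\,\pi}4\int v(l)^2\,m(H/\sigma)\,dl, \tag{5.4}
$$

because

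$$
\int_0^\infty\frac{u^2}{(1+u^2)^2\,m(u)}\,\frac{du}u=\Gamma(\tfrac14)\Gamma(\tfrac74)=\frac{3\sqrt2\,\pi}4 .
$$

We also have $|\hat k_R(p)|^2\le\min(1,4/p^2)$ and $\int_0^\infty m(u)\,du=\int_0^\infty m(u)u^{-2}du=2\pi/3$. Hence

$$
\int_0^\infty\frac{dp}{2\pi}\,|\hat k_R(p)|^2\,m(y/p)\le\frac13\min\Big(y,\frac4y\Big)\le3\varphi(y). \tag{5.5}
$$

From (5.4), (5.5) and (5.2),

$$
\|\hat a\|_\rho^2\le\frac{9\sqrt2\,\pi}{4\ln(4/3)}\int v^2W\,dl .
$$

So (4.9) becomes

$$
\Big(\int vW'\,dl\Big)^2\le\frac{4\sqrt2\,\pi^3}{\ln(4/3)}\,\varepsilon\int v^2W\,dl. \tag{5.6}
$$

The numerical factor is less than $610$. Take $v=\chi W'/W$, where $0\le\chi\le1$ is continuous with compact support. Since $\chi^2\le\chi$, we get $\int\chi\,(W')^2/W\,dl\le610\,\varepsilon$. Letting $\chi$ increase to one proves (1.3).

**The upper bound.** Now let $T$ be the canonical tensor (3.8). Let $A$ and $B$ be fields $\psi$ or $\psi^\dagger$ on the front $t=0$, smeared with $f$ and $f'$. Suppose that $f$ is supported to the right of $f'$.

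Let $A_\infty$ be a weak limit point, as $s\to\infty$, of $s^{-1}\int_0^se^{-itH}Ae^{itH}dt$. It commutes with $e^{itH}$ and, by (A3), anticommutes with $B$. Also $\|A_\infty\|\le\|f\|$ and $A_\infty\Omega=E_0A\Omega$. Therefore

$$
AB\Omega=-B(1-E_0)A\Omega+A_\infty(1-E_0)B\Omega+A_\infty E_0B\Omega .
$$

The last term lies in the kernel of $H$. Using (3.3) in the other two terms, we obtain

$$
\|(1-E_0)AB\Omega\|\le2\sqrt{1-Z_0}\,\|f\|\,\|f'\|. \tag{5.7}
$$

To apply this to $T$, put $u(x)=(x-i)^{-2}$. Its transform is $\hat u(p)=-2\pi pe^{-p}$ for $p>0$, and zero for $p<0$. The vector

$$
\Xi=\iint(x-x')\,u(x)u(x')\,\psi(x)\psi^\dagger(x')\,\Omega\;dx\,dx'
$$

has wave function $4\pi^2i\,(p_1-p_2)e^{-p_1-p_2}$. It lies in the closed complex span of the vectors (3.9), and so

$$
\|(1-E_0)\Xi\|^2=\varepsilon\|\Xi\|^2=\frac{\pi^2}2\,\varepsilon. \tag{5.8}
$$

Let $u_s^>$ and $u_s^<$ be the restrictions of $u$ to $x>s$ and to $x<s$. Then

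$$
(x-x')\,u(x)u(x')=\int_{-\infty}^\infty\big[u_s^>(x)u_s^<(x')-u_s^<(x)u_s^>(x')\big]\,ds .
$$

Up to a multiple of $\Omega$, this writes $\Xi$ as an integral of vectors to which (5.7) applies. We get

$$
\pi\sqrt{\varepsilon/2}\le4\sqrt{1-Z_0}\int_{-\infty}^\infty\|u_s^>\|\,\|u_s^<\|\,ds. \tag{5.9}
$$

Since $\|u\|^2=\pi/2$, the integrand is at most $\pi/4$ for $|s|\le1$. For $|s|\ge1$ it is at most $(\pi/6|s|^3)^{1/2}$. The integral is thus at most $\pi/2+4\sqrt{\pi/6}<4.47$. Since $32\,(4.47)^2/\pi^2<65$, this proves (1.4).

**Sharpness.** Take

$$
\psi=\sqrt{Z_0}\,\psi^{(0)}+\sqrt{1-Z_0}\,\psi^{(M)},
$$

where $\psi^{(0)}$ and $\psi^{(M)}$ are components of independent free Dirac fields of masses $0$ and $M$. This field obeys (A1)–(A3). The pair created by (3.8) is massless only if both of its members are, so $\varepsilon=1-Z_0^2$. This lies between $1-Z_0$ and $2(1-Z_0)$.

At $Q=M$ we have $w=(1-Z_0)/4$ and $1-Z=Z-Z_0=(1-Z_0)/2$. The left side of (1.3) is a fixed positive multiple of $1-Z_0$. Each of (1.2), (1.3) and (1.4) is therefore attained up to a constant factor, uniformly in $0\le Z_0<1$. In particular, the power of $\varepsilon$ cannot be improved in any of them.

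## 6. Conclusion

By (1.2) and (1.4), the canonical tensor is conserved on the vacuum if and only if $\rho=\delta_0$. In that case $\psi(f,t)\Omega=\psi(f)\Omega$. The Reeh–Schlieder argument then gives $\partial_-\psi=0$ on the space generated by the field. Thus every canonical fermion other than the free chiral one has an anomaly.

For the massless Thirring model itself, this leaves no room for an interaction. Either of its two characteristic properties forces $\varepsilon=0$.

The first property is scale invariance, where the argument is the standard one. By (3.1), a dilation must send $\psi(f,t)$ to $\psi(f_\lambda,\lambda t)$. Combining it with a boost gives $S(\lambda^2t)=S(t)$. Hence $\rho=\delta_0$ by (4.2), and $\varepsilon=0$ by (1.4).

The second property is that the current $J={:}\psi^\dagger\psi{:}$ commutes with $H$. On the Fock space of one front, (3.8) equals $\pi{:}J^2{:}$ [14]. So $\theta(h)$ lies in the closed span of the vectors $e^{iJ(f)}\Omega$, all of which are annihilated by $H$. Again $\varepsilon=0$.

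In both cases $\partial_-\psi=0$. The nonzero anomaly of [4] contains no mass scale, and it cannot be realized in a scale-invariant theory obeying (A1)–(A3).

The trade-off proposed in [4] does hold once a scale is present. Suppose that a canonical fermion has the Thirring spectrum (2.2) up to a mass $M$, with $0<\gamma\le1$. Let the remaining weight $b<1$ be distributed in any way above $M$, so that

$$
\rho([0,\mu^2])=(1-b)\,(\mu^2/M^2)^\gamma\qquad(\mu\le M).
$$

At $Q=M$,

$$
w\ge(1-b)\,\gamma\int_0^1\frac{y\,dy}{(1+y)^2}\ge\frac{(1-b)\gamma}6,\qquad 1-Z\le b+\gamma .
$$

Hence (1.2) gives

$$
\varepsilon\ \ge\ \frac{(1-b)^2\,\gamma^2}{5760\,(b+\gamma)}. \tag{6.1}
$$

By (3.7), the amplitude of the anomaly is $\sqrt\varepsilon$. For fixed $b<1$ and small $g$, it is at least of order $g^2$, which is the order found formally in [4]. If $b=O(g^2)$, it is at least of order $|g|$.

The proofs of (1.2) and (1.3) used only (T1) and (T2). For the $++$ component of the full conserved tensor, these are the usual spectral representation and the usual light-front commutator, and we take them as hypotheses. The measure $\tau$ is then that of [6], with total mass $c_{UV}$ and with $\tau(\{0\})=c_{IR}$. Under these hypotheses, every renormalization group flow that contains a canonical fermion obeys

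$$
c_{UV}-c_{IR}\ \ge\ \frac2{305}\int_{-\infty}^\infty\Big(\frac{d\sqrt W}{dl}\Big)^2dl. \tag{6.2}
$$

The fall of the central charge thus limits how fast the fermion propagator can run. Heuristically, $\sqrt W$ is proportional to the running coupling when a four-fermion interaction is weak. The right side of (6.2) then has the form of the integral of the squared beta function in [5].

We have not tried to find the best constants. Nor have we constructed an interacting theory with the spectrum used in (6.1); the bound applies to any that exists. Whether $\varepsilon$ has a positive lower bound depending on $\gamma$ alone, uniformly as $b\to1$, remains open.
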